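\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\nand}{\mathsf{nand}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{An Undecidability Theorem for Formula Balancing\\ in Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

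\begin{document}
\maketitle

\begin{abstract}
By Spira's theorem, a Boolean formula of size $n$ can be rewritten with depth $O(\log n)$. A finite algebra, or equivalently a finite system of functions of $k$-valued logic, is called \emph{uniform} if its terms can be balanced in this way. It has been known since the 1980s that all two-valued systems are uniform and that some many-valued systems are not, but no general criterion has been found.

We prove that no effective criterion exists. For every fixed $k\ge3$, uniformity is undecidable, and in fact $\Sigma^0_2$-complete. So is the problem of whether two bases of a clone give polynomially related formula sizes. Our construction also shows that, already on three elements, the optimal depth can be $\Theta(\log^\beta n)$ for any rational $\beta\ge1$ and $\Theta(n^\alpha)$ for any rational $0<\alpha\le1$.

Finally, we prove a converse to Tarasov's theorem that a near-unanimity term implies uniformity. If a finite algebra has no such term, then adding one binary operation to one of its finite powers forces linear depth.
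\end{abstract}

\section{Introduction}
\label{sec:intro}

The size of a formula measures the work needed to evaluate it, and its depth measures the time needed in parallel. For Boolean formulas the two are tightly linked. Over a complete basis, a formula of size $n$ has an equivalent formula of depth $O(\log n)$, as shown by Spira~\cite{Spira} and independently by Khrapchenko. Consequently, a change of complete basis affects formula size only polynomially~\cite{Pratt}. Balancing theorems of the same kind hold for arithmetic expressions~\cite{Brent} and for monotone formulas~\cite{Wegener}. Their proofs cut a formula into a subformula and a context, and describe the context by a few smaller formulas. The cutting is purely syntactic~\cite{GL}, but describing contexts requires suitable operations; see also~\cite{GJL}.

This paper concerns the question of \emph{which finite sets of operations admit balancing}. For a finite algebra $\bA$, let $\delta_\bA(n)$ be the least $d$ such that every term of size at most $n$ is equivalent to a term of depth at most $d$. The algebra is \emph{uniform} if $\delta_\bA(n)=O(\log n)$. Ugol'nikov~\cite{Ugo87,Ugo88} proved that every finite system of Boolean functions, complete or not, is uniform, and gave non-uniform many-valued systems; see also Ragaz~\cite{Ragaz}.

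\begin{example}[A Chain]
\label{xmp:chain}
On $\{0,1,\bot\}$, let $x\circ y=y$ if $x$ and $y$ are bits that are not both $1$, and let $x\circ y=\bot$ otherwise. Up to notation, this is Murskii's groupoid~\cite{Murskii}. The term $(\cdots((x_0\circ x_1)\circ x_2)\cdots)\circ x_n$ checks that no two consecutive variables are $1$, and then returns $x_n$.

Every term returns either $\bot$ or its rightmost variable. In a term equivalent to ours, the root must return $x_n$, each operation must compare two consecutive variables, and $x_0$ must occur. Going down one level changes the index of the rightmost variable by at most one. The depth is therefore at least $n$.
\end{example}

The problem of recognizing the uniform $k$-valued systems for $k\ge3$ has been approached through special classes. These were studied by Ugol'nikov~\cite{Ugo91}, Safin~\cite{Safin} and Tarasov~\cite{Tar13a,Tar13b}. In particular, Tarasov~\cite{Tar13b} proved that a near-unanimity term suffices, which covers all finite lattices with additional operations. He also gave conditions for \emph{quasi-uniformity}, meaning $\delta_\bA(n)=O(\log^2n)$, in a class of monotone systems~\cite{Tar14}. To our knowledge, neither a general criterion nor an undecidability result was known. We settle the recognition problem in the negative, for every $k\ge3$.

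\begin{theorem*}[informal]
Fix $k\ge3$. Uniformity of $k$-element algebras is $\Sigma^0_2$-complete. It remains undecidable under the promise that $\delta_\bA(n)$ is either $\Theta(\log n)$ or $\Theta(n)$.
\end{theorem*}

Encoding machines in finite algebras is an established method, used by McKenzie~\cite{McKenzie} for Turing machines and by Moore~\cite{Moore} for counter machines. In those constructions the universe grows with the machine. Here it is fixed, and the running time of the machine appears as depth. We start from a chain like that of Example~\ref{xmp:chain}, and add operations that simulate a counter machine, using the variables of the chain as a tape. Whenever the machine ``ticks'', the number of links that one operation may skip is doubled.

Three difficulties have to be overcome. First, a subterm passes only one bit to its parent. We therefore represent a configuration by the \emph{function} that a subterm computes. Second, the added operations create new terms, which also need to be balanced. We make them take each premise twice, so that it suffices to evaluate the smaller copy. Third, a term may use a computed value as part of the tape. We arrange that any such use makes a NAND operation available, and then apply Spira's theorem.

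The analysis determines $\delta_\bA$ up to a constant factor for a large class of machines. It shows that there is no dichotomy between logarithmic and linear depth, and that quasi-uniformity is strictly weaker than uniformity. We complement it with a positive classification: the algebras whose uniformity survives taking finite powers and adding operations are exactly those with a near-unanimity term.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:algebra} defines the algebra of a machine. Sections~\ref{sec:lower} and~\ref{sec:upper} bound its depth function from below and from above. Section~\ref{sec:main} combines the bounds into the main theorem. Section~\ref{sec:further} treats changes of basis and near-unanimity terms.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base $2$. Constants in asymptotic notation may depend on the algebra or machine under consideration.

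\paragraph{Terms and Depth.}
An \emph{algebra} $\bA=(A,F)$ is a nonempty set with a set of operations of positive arity. Unless stated otherwise, $A$ and $F$ are finite, and operations are given by their tables. The \emph{size} $|t|$ of a term is its number of nodes. Its \emph{depth} is the largest number of operations on a path from the root to a leaf. Two terms are \emph{equivalent} if they have the same value under every assignment. The \emph{depth function} $\delta_\bA$ and uniformity are defined as in Section~\ref{sec:intro}. Counting only leaves gives the same notion of uniformity, since a sequence of unary operations can be shortened to length at most $|A|^{|A|}$.

If a term equivalent to $t$ has variables that do not occur in $t$, we may replace them with a variable of $t$. Hence $\delta_\bA(n)$ is computable from $\bA$ and $n$ by exhaustive search. We use Spira's theorem in the following form.

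\begin{theorem}[\cite{Spira,Pratt}]
\label{thm:spira}
Fix a finite set of Boolean functions. Every term of size at most $n$ over this set, where $n\ge2$, is equivalent to a term of depth $O(\log n)$ over binary NAND that uses no other variables.
\end{theorem}

\paragraph{Partial Boolean Operations.}
Fix $k\ge3$ and write $\bot$ for the element $2$ of $\{0,\dots,k-1\}$. As in Example~\ref{xmp:chain}, a partial Boolean function becomes an operation on $\{0,\dots,k-1\}$ by returning $\bot$ outside its domain. In particular, it returns $\bot$ whenever some argument is not a bit.

A term over such operations is \emph{defined} at an assignment if its value is a bit. In that case all its subterms are defined too. A term other than a variable has value $\bot$ wherever it is not defined. The \emph{domain} of a term is the set of assignments to its variables at which it is defined.

\paragraph{Counter Machines.}
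A \emph{machine} $M$ has finitely many states, an initial state $q_0$, and $r\ge1$ counters over $\mathbb N$. Each state carries exactly one instruction, of one of the following forms.
\begin{itemize}
\item $\mathtt{inc}(h,q')$: increment counter $h$ and go to $q'$.
\item $\mathtt{test}(h,q',q'')$: if counter $h$ is zero, go to $q'$; otherwise decrement it and go to $q''$.
\item $\mathtt{tick}(q')$: go to $q'$.
\end{itemize}
At time $0$ the machine is in state $q_0$ with all counters zero, and it runs forever. Let $\sigma(p)$ be the number of ticks among its first $p$ steps. Let $\tau(s)$ be the least $p$ with $\sigma(p)\ge s$, or $\infty$ if there is none. Thus $\tau(0)=0$ and $\tau(s)\ge s$. Define
\[
\Phi_M(n)=\min_{s\in\mathbb N}\bigl(\tau(s)+n2^{-s}\bigr).
\]
This is the cost of waiting for $s$ ticks and then covering distance $n$ in jumps of length $2^s$. We call $M$ \emph{tame} if there is an integer $C\ge1$ such that, at every time $p$, all counters are at most $C2^{\sigma(p)}$.

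\begin{lemma}
\label{lem:phi}
For every machine $M$ the following hold.
\begin{enumerate}
\item $\Phi_M$ is nondecreasing, $\log n\le\Phi_M(n)\le n$, and $\Phi_M(cn)\le c\,\Phi_M(n)$ for integers $c\ge1$.
\item $\Phi_M(n)=O(\log n)$ if and only if $\tau(s)=O(s)$. In this case $M$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tau(s)+n2^{-s}\ge s+\log(n2^{-s})=\log n$. The rest of Item~1 is immediate.

Suppose that $\tau(s)\le cs$ for all $s$. Taking $s=\lceil\log n\rceil$ gives $\Phi_M(n)=O(\log n)$. At time $p$ each counter is at most $p<\tau(\sigma(p)+1)\le c2^{\sigma(p)}$, so $M$ is tame.

Conversely, suppose that $\Phi_M(4^s)\le cs$ for all large $s$, and let $s'$ attain the minimum defining $\Phi_M(4^s)$. For large $s$ we have $4^s2^{-s'}\le cs\le2^s$. Hence $s'\ge s$ and $\tau(s)\le\tau(s')\le cs$.
\end{proof}

\section{The Algebra of a Machine}
\label{sec:algebra}

Fix a machine $M$. We first describe its simulation by Horn rules, and then turn the rules into partial Boolean operations.

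\subsection{Rules}

The rules speak about positions $1,2,\dots$ on a tape, and $i\to j$ means $j=i+1$. They use the following predicates.
\begin{itemize}
\item $V(j)$ says that the value of the chain at position $j$ is available.
\item $N(b,c)$ says that $b\le c$.
\item For each state $q$, the predicate $R_q(b;\bar c;i,j)$ has arity $r+3$. It says that $M$ has reached $q$ with counter values $c_1-b,\dots,c_r-b$, and has ticked often enough to allow a jump from $i$ to $j$.
\end{itemize}
Write $\bar c[h:=c']$ for the tuple $\bar c$ with its $h$-th entry replaced by $c'$. The first four rules are
\begin{align*}
N(b,b)&\Leftarrow\text{true}, & R_{q_0}(b;b,\dots,b;i,i)&\Leftarrow\text{true},\\
N(b,c')&\Leftarrow N(b,c),\ c\to c', & R_{q_0}(b;b,\dots,b;i,j)&\Leftarrow i\to j.
\end{align*}
A state $q$ contributes (Inc) if it carries $\mathtt{inc}(h,q')$, both (Zero) and (Dec) if it carries $\mathtt{test}(h,q',q'')$, and (Tick) if it carries $\mathtt{tick}(q')$. Every state $q$ contributes (Jump).
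\begin{align*}
R_{q'}(b;\bar c[h:=c'];i,j)&\Leftarrow R_q(b;\bar c;i,j),\ c_h\to c' \tag{Inc}\\
R_{q'}(b;\bar c[h:=b];i,j)&\Leftarrow R_q(b;\bar c[h:=b];i,j) \tag{Zero}\\
R_{q''}(b;\bar c[h:=c'];i,j)&\Leftarrow R_q(b;\bar c;i,j),\ N(b,c'),\ c'\to c_h \tag{Dec}\\
R_{q'}(b;\bar c;i,l)&\Leftarrow R_q(b;\bar c;i,j),\ R_q(b;\bar c;j,l) \tag{Tick}\\
V(j)&\Leftarrow V(i),\ R_q(b;\bar c;i,j) \tag{Jump}
\end{align*}
The left side of a rule is its \emph{head}. The predicate atoms on the right are its \emph{premises}, and the atoms $i\to j$ are its \emph{successor conditions}. An \emph{instance} of a rule assigns positions to its variables so that the successor conditions hold. A \emph{fact} is a predicate applied to positions.

\subsection{Blocks and Labels}

A tape position is represented by a tuple of bits, whose meaning depends only on its Hamming weight. Let $T$ be the set of \emph{tags}, consisting of a symbol $\inn$ and all pairs $(Q,h)$, where $Q$ is a predicate and $1\le h\le\operatorname{arity}(Q)$. Put $m=2^{|T|+1}$. Fix a bijection from the odd numbers $1,3,\dots,m-1$ to $\{0,1\}^T$ that sends $1$ to the zero vector.

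\begin{definition}[Blocks and Labels]
A \emph{block} is a tuple $\bar y\in\{0,1\}^m$ of odd weight. For a tag $a$, let $\bar y\langle a\rangle$ be the $a$-entry of the vector assigned to this weight. For a predicate $Q$ of arity $\ell$, the \emph{label} of blocks $\bar y_1,\dots,\bar y_\ell$ is
\[
\lambda_Q(\bar y_1,\dots,\bar y_\ell)=\bigwedge_{h=1}^{\ell}\bar y_h\langle Q,h\rangle .
\]
We abbreviate $\inn(\bar y)=\bar y\langle\inn\rangle$ and $\out(\bar y)=\lambda_V(\bar y)$.
\end{definition}

\subsection{Operations}

\begin{definition}[The Algebra $\bA_M$]
\label{def:algebra}
The algebra $\bA_M$ has universe $\{0,\dots,k-1\}$ and the following partial Boolean operations. An overlined argument stands for $m$ arguments, called \emph{block arguments}, and the operation is undefined unless they form a block.
\begin{enumerate}
\item $\eq(x,x',x'')$ requires $x'=x''$ and returns $x$.
\item $\step(z,\bar y)$ requires $z=\inn(\bar y)$ and returns $\out(\bar y)$.
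\item For each rule $\rho$, the operation $\op_\rho$ takes a block $\bar y_i$ for each variable $i$ of $\rho$, and \emph{two} bits for each premise. For a premise $Q(i_1,\dots,i_\ell)$, it requires both bits to equal $\lambda_Q(\bar y_{i_1},\dots,\bar y_{i_\ell})$. For each successor condition $i\to j$, it requires $\out(\bar y_i)=\inn(\bar y_j)$. If the head is $Q'(j_1,\dots,j_{\ell'})$, it returns $\lambda_{Q'}(\bar y_{j_1},\dots,\bar y_{j_{\ell'}})$.
\item For each predicate $Q$ of arity $\ell$, the operation $\nand_Q(x,x',\bar y,\bar y_1,\dots,\bar y_\ell)$ requires the first bit of $\bar y$ to equal $\lambda_Q(\bar y_1,\dots,\bar y_\ell)$, and returns $\neg(x\wedge x')$.
\end{enumerate}
\end{definition}

There are finitely many operations, and their tables are computable from $M$.

\section{A Lower Bound for Chains}
\label{sec:lower}

Let $z$ be a variable and let $\bar y_1,\dots,\bar y_n$ be $m$-tuples of variables, with all $mn+1$ variables distinct. We call the entries of the $\bar y_i$ \emph{tape variables}. Consider the chain
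\[
t_n=\step(\cdots\step(\step(z,\bar y_1),\bar y_2)\cdots,\bar y_n),
\]
which has size at most $(m+2)n$. Its domain $X_n$ consists of the assignments in which each $\bar y_i$ is a block, $z=\inn(\bar y_1)$, and $\out(\bar y_i)=\inn(\bar y_{i+1})$ for $i<n$. We show that a term that is defined throughout $X_n$ has to follow the rules.

\subsection{Recognizing Facts and Blocks}

For a fact over the positions $1,\dots,n$, define a function on $X_n$ by
\[
\sem{Q(i_1,\dots,i_\ell)}=\lambda_Q(\bar y_{i_1},\dots,\bar y_{i_\ell}).
\]
We also admit the fact $V(0)$, with $\sem{V(0)}=z$. We call all these \emph{fact functions}. On $X_n$ we have $\inn(\bar y_j)=\sem{V(j-1)}$ and $t_n=\sem{V(n)}$.

\begin{lemma}[Rigidity]
\label{lem:rigid}
The following hold for functions on $X_n$.
\begin{enumerate}
\item Distinct facts have distinct functions, and no fact function is a tape variable.
\item $\out(\bar y_i)=\inn(\bar y_j)$ if and only if $j=i+1$.
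\item Let each of $f_1,\dots,f_m$ be a tape variable or a fact function. If $(f_1,\dots,f_m)$ is a block at every point of $X_n$, then it is a permutation of some $\bar y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bit $z$ and the bits $\bar y_i\langle a\rangle$ with $a\ne\inn$ can be chosen independently on $X_n$. Indeed, the constraints of $X_n$ then determine the bits $\inn(\bar y_i)$, and every vector in $\{0,1\}^T$ is represented by a block. Each fact function is the conjunction of a nonempty set of these independent bits, and this set determines the fact. Hence distinct facts have distinct functions. Applying this to $V(i)$ and $V(j-1)$ gives Item~2.

Call an assignment \emph{blank} if $z=0$ and every $\bar y_i$ has weight one. Blank assignments belong to $X_n$, and every fact function vanishes on all of them. Each tape variable is $1$ at some blank assignment. This completes Item~1.

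For Item~3, let $U$ be the set of tape variables that occur an odd number of times among $f_1,\dots,f_m$. Since $f_1\oplus\dots\oplus f_m=1$, we have $\bigoplus_{x\in U}x=1$ at every blank assignment. In particular, $U$ contains some variable $x$, say from $\bar y_i$. If another variable $x'$ of $\bar y_i$ were not in $U$, then moving the single $1$ of $\bar y_i$ from $x$ to $x'$ would change the sum. So $U$ contains all $m$ variables of $\bar y_i$, and these exhaust $f_1,\dots,f_m$.
\end{proof}

\subsection{Soundness of the Simulation}

\begin{definition}[Justified Facts]
For $d\in\mathbb N$, the following facts are \emph{$d$-justified}:
\begin{itemize}
\item $N(b,c)$, if $b\le c$;
\item $R_q(b;\bar c;i,j)$, if there is a time $p\le d$ at which $M$ is in state $q$ with counter values $c_1-b,\dots,c_r-b$, and $0\le j-i\le2^{\sigma(p)}$;
\item $V(j)$, if $j\le d\,2^{\sigma(d)}$.
\end{itemize}
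\end{definition}

A $d$-justified fact is also $(d+1)$-justified.

\begin{lemma}
\label{lem:rules}
If all premises of a rule instance are $d$-justified, then its head is $(d+1)$-justified. If $V(j-1)$ is $d$-justified, then $V(j)$ is $(d+1)$-justified.
\end{lemma}
\begin{proof}
The first four rules are immediate, taking $p=0$ for $R_{q_0}$. In (Inc), (Zero) and (Dec), if time $p$ justifies the premise $R_q$, then time $p+1$ justifies the head. For (Dec), note that $b\le c'=c_h-1$, so the tested counter is positive.

In (Tick), let $p$ be the later of the times that justify the two premises. Then $0\le l-i\le2\cdot2^{\sigma(p)}=2^{\sigma(p+1)}$, so time $p+1$ justifies the head. Finally, both in (Jump) and in the last assertion, $j\le d2^{\sigma(d)}+2^{\sigma(d)}\le(d+1)2^{\sigma(d+1)}$.
\end{proof}

\begin{lemma}[Soundness]
\label{lem:sound}
Let $u$ be a term of depth at most $d$ in the variables of $t_n$ that is defined throughout $X_n$. On $X_n$, the term $u$ equals either a tape variable or the function of a $d$-justified fact.
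\end{lemma}
\begin{proof}
We use induction on $d$. The claim holds for variables, since $V(0)$ is $0$-justified. Let $u$ be a non-variable term of depth at most $d+1$. The induction hypothesis applies to all its arguments. If the root is $\eq$, then $u$ equals its first argument on $X_n$, and we are done.

Otherwise, by Lemma~\ref{lem:rigid}(3), each block supplied to the root is a permutation of some $\bar y_i$. It therefore has the same tag bits as $\bar y_i$. There are three cases.

Suppose the root is $\step$, and its block is a permutation of $\bar y_j$. Its first argument equals $\sem{V(j-1)}$ on $X_n$. By the induction hypothesis and Lemma~\ref{lem:rigid}(1), the fact $V(j-1)$ is $d$-justified. Now $u=\sem{V(j)}$, and Lemma~\ref{lem:rules} applies.

Suppose the root is $\op_\rho$. Its blocks assign a position to each variable of $\rho$, and this is an instance of $\rho$ by Lemma~\ref{lem:rigid}(2). For each premise of the instance, some argument of $u$ equals its fact function. As in the previous case, each premise is $d$-justified. The term $u$ equals the function of the head, and Lemma~\ref{lem:rules} applies.

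Finally, the root cannot be $\nand_Q$. Its requirement would make a tape variable equal to a fact function, contrary to Lemma~\ref{lem:rigid}(1).
\end{proof}

\begin{proposition}
\label{prop:lower}
For every machine $M$ we have $\delta_{\bA_M}(n)=\Omega(\Phi_M(n))$.
\end{proposition}
\begin{proof}
Let $u$ be a term of depth $d$ that is equivalent to $t_n$ and uses no other variables. It equals $\sem{V(n)}$ on $X_n$. By Lemmas~\ref{lem:sound} and~\ref{lem:rigid}(1), the fact $V(n)$ is $d$-justified. For $s=\sigma(d)$ this gives $n2^{-s}\le d$, and also $\tau(s)\le d$. Hence $\Phi_M(n)\le2d$, and so $\delta_{\bA_M}((m+2)n)\ge\Phi_M(n)/2$. The claim follows from Lemma~\ref{lem:phi}(1) and the monotonicity of $\delta_{\bA_M}$.
\end{proof}

\section{Balancing General Terms}
\label{sec:upper}

The matching upper bound has to cover all terms of $\bA_M$, including those that do not resemble a simulation. Throughout this section, fix a non-variable term $t$ of size at most $n$, and let $X$ be its domain. No constant below depends on $t$.

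\subsection{Ranks and Reassembly}

An \emph{$X$-term} is a term in the variables of $t$ that is defined throughout $X$. The \emph{rank} of a function $X\to\{0,1\}$ is the least depth of an $X$-term that computes it on $X$, or $\infty$ if there is none. The rank of an $X$-term is the rank of its function. If an operation is defined on $f_1,\dots,f_\ell$ throughout $X$, then its result has rank at most $1+\max_i\rk(f_i)$.

Ranks ignore what happens outside $X$. The next lemma repairs this at logarithmic cost.

\begin{lemma}[Reassembly]
\label{lem:reassembly}
If every subterm of $t$ has rank at most $D$, then $t$ is equivalent to a term of depth at most $D+\lceil\log n\rceil+3$.
\end{lemma}
\begin{proof}
For each node $\nu$ of $t$, choose a term $w_\nu$ of depth at most $D$ that agrees on $X$ with the subterm $t_\nu$ at $\nu$. At a leaf, choose the variable itself. For an inner node $\nu$ with operation $f$ and children $\nu_1,\dots,\nu_\ell$, form the check
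\[
c_\nu=\eq\bigl(w_\nu,\,w_\nu,\,f(w_{\nu_1},\dots,w_{\nu_\ell})\bigr).
\]
The operation $x\triangleleft x'=\eq(x,x',x')$ is defined exactly when both arguments are bits, and then returns $x$. Combine all checks by a balanced tree of $\triangleleft$ into a term $c$, and put $t'=w_{\mathrm{root}}\triangleleft c$. This term has the stated depth.

Where $t$ is defined, all checks are defined and $t'=t$. Conversely, suppose that $t'$ is defined at an assignment. Every variable of $t$ occurs in some check, so it is a bit. By induction from the leaves, the checks give $t_\nu=w_\nu\in\{0,1\}$ for every $\nu$. Thus $t$ is defined. At all remaining assignments both terms have value $\bot$.
\end{proof}

\subsection{Plain Terms}

\begin{definition}[Plain Terms]
A term is \emph{plain} if it uses only $\step$ and the operations $\op_\rho$, and all block arguments in it are variables.
\end{definition}

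In this subsection we assume that $M$ is tame with constant $C$, and we let $s^*$ attain the minimum defining $\Phi_M(n)$. We first shorten a single chain.

\begin{lemma}[Chains]
\label{lem:chain}
Let $w=\step(\cdots\step(w_0,\bar y_1)\cdots,\bar y_\ell)$ be an $X$-term, where the $\bar y_i$ are tuples of variables. Then
\[
\rk(w)\le\max\{\rk(w_0),\tau(s^*)\}+\ell2^{-s^*}+2C+1 .
\]
\end{lemma}
\begin{proof}
If $\ell\le C$, apply $\step$ directly $\ell$ times. Otherwise, let $s$ be the largest integer in $\{0,\dots,s^*\}$ with $C2^s\le\ell-1$.

For facts over the positions $1,\dots,\ell$, define fact functions on $X$ from $\bar y_1,\dots,\bar y_\ell$ as in Section~\ref{sec:lower}. The rank of a fact is the rank of its function. Since $w$ is defined on $X$, each $\bar y_i$ is a block there and $\out(\bar y_i)=\inn(\bar y_{i+1})$. Hence, for any instance of a rule $\rho$, the operation $\op_\rho$ produces the function of the head from those of the premises. If the premises have rank at most $d$, the head has rank at most $d+1$. In particular, $N(1,c)$ has rank at most $c$.

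Consider a time $p\le\tau(s)$, at which $M$ is in state $q$ with counter values $a_1,\dots,a_r$. By tameness, $a_h\le C2^s\le\ell-1$, so each $1+a_h$ is a position. We claim that
\[
\rk R_q(1;1+a_1,\dots,1+a_r;i,j)\le p+1
\quad\text{whenever }1\le i\le j\le\ell\text{ and }j-i\le2^{\sigma(p)}.
\]
For $p=0$, use the two initial rules for $R_{q_0}$. To pass from $p$ to $p+1\le\tau(s)$, use the rule for the instruction executed. For (Dec), the additional premise $N(1,a_h)$ has rank at most $a_h\le p$. For (Tick), split an interval of length at most $2^{\sigma(p)+1}$ into two of length at most $2^{\sigma(p)}$. This proves the claim.

At $p=\tau(s)$ we obtain, for every jump of length at most $2^s$, a suitable premise $R_q$ of rank at most $\tau(s^*)+1$. Also $\sem{V(1)}=\step(w_0,\bar y_1)$ has rank at most $\rk(w_0)+1$. We reach $\sem{V(\ell)}=w$ with $J=\lceil(\ell-1)2^{-s}\rceil$ applications of (Jump). Thus
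\[
\rk(w)\le\max\{\rk(w_0),\tau(s^*)\}+1+J.
\]
If $s=s^*$, then $J\le\ell2^{-s^*}+1$. If $s<s^*$, then $\ell-1<C2^{s+1}$, and so $J\le2C$.
\end{proof}

A path through a plain term may meet many chains. However, Lemma~\ref{lem:chain} charges $\tau(s^*)$ inside a maximum, so this cost is paid only once. The constant overhead is paid only logarithmically often, because every premise is supplied twice.

\begin{lemma}[Plain Terms]
\label{lem:plain}
If $M$ is tame, every plain $X$-term of size at most $n$ has rank at most $\Phi_M(n)+O(\log n)$.
\end{lemma}
\begin{proof}
For real $x\ge1$, put $B(x)=\tau(s^*)+1+x2^{-s^*}+(2C+2)\log x$. We prove by induction on the size of a plain $X$-term $w$ that
\[
\rk(w)\le
\begin{cases}
B(|w|)+2C+1&\text{if the root of $w$ is $\step$,}\\
B(|w|)&\text{otherwise.}
\end{cases}
\]
If $w$ is a variable, or its root is $\op_\rho$ for a rule without premises, then $\rk(w)\le1$.

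Suppose the root is $\op_\rho$ for a rule with premises. The two arguments for a premise compute the same function on $X$, so they have the same rank. One of them has size at most $|w|/2$. All block arguments have rank $0$. Therefore
\[
\rk(w)\le1+B(|w|/2)+2C+1\le B(|w|).
\]

Suppose the root is $\step$. Write $w$ as a chain of $\ell$ steps above a term $w_0$ whose root is not $\step$. By Lemma~\ref{lem:chain} and the induction hypothesis,
\[
\rk(w)\le B(|w_0|)+\ell2^{-s^*}+2C+1\le B(|w|)+2C+1,
\]
since $|w|\ge|w_0|+\ell$. Finally, $B(n)=\Phi_M(n)+O(\log n)$.
\end{proof}

\subsection{Terms That Are Not Plain}

The operations $\nand_Q$ cannot be used on the domain of the chain $t_n$. We show that they can be used on $X$ as soon as a computed value serves as a block argument. This step does not need tameness.

\begin{lemma}
\label{lem:nonplain}
Suppose that every plain $X$-term of size at most $n$ has rank at most $D$. Then every $X$-term of size at most $n$ has rank at most $D+O(\log n)$.
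\end{lemma}
\begin{proof}
Let $u$ be an $X$-term of size at most $n$. Replacing a subterm $\eq(u_1,u_2,u_3)$ by $u_1$ does not change its values on $X$. We may therefore assume that $\eq$ does not occur in $u$, and also that $u$ is not plain.

A \emph{key} consists of a predicate $Q$ and $m$-tuples $\bar f,\bar f_1,\dots,\bar f_\ell$ of functions of rank at most $D$, where $\ell$ is the arity of $Q$. We require that, throughout $X$, all these tuples are blocks and the first entry of $\bar f$ equals $\lambda_Q(\bar f_1,\dots,\bar f_\ell)$.

To find a key, let $v$ be a minimal non-plain subterm of $u$. Its arguments are plain, and so have rank at most $D$. If its root is $\nand_Q$, then its block arguments form a key. Otherwise, some block $\bar f$ supplied to the root of $v$ has an entry $w$ that is not a variable. Since $w$ is plain, its root is $\step$ or some $\op_\rho$. In both cases, $w=\lambda_Q(\bar y_1,\dots,\bar y_\ell)$ on $X$, for some predicate $Q$ and tuples of variables $\bar y_i$ that are blocks throughout $X$. Permute $\bar f$ so that $w$ comes first. It remains a block, and together with the $\bar y_i$ it gives a key.

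Now extend each partial operation arbitrarily to a total Boolean function. This turns $u$ into a Boolean formula over a fixed finite basis, with unchanged values on $X$. By Theorem~\ref{thm:spira}, that formula is equivalent to a NAND-formula of depth $O(\log n)$. Replace each NAND gate by $\nand_Q$, supplying terms of depth at most $D$ for the key as its block arguments. The result agrees with $u$ on $X$ and has depth at most $D+O(\log n)$.
\end{proof}

\begin{proposition}
\label{prop:upper}
If $M$ is tame, then $\delta_{\bA_M}(n)=O(\Phi_M(n))$.
\end{proposition}
\begin{proof}
Every subterm of $t$ is an $X$-term of size at most $n$. By Lemmas~\ref{lem:plain},~\ref{lem:nonplain} and~\ref{lem:reassembly}, the term $t$ is equivalent to one of depth $\Phi_M(n)+O(\log n)$. Now use $\log n\le\Phi_M(n)$.
\end{proof}

\section{Depth Functions}
\label{sec:main}

We can now read off the depth function of $\bA_M$ from the behavior of $M$.

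\begin{theorem}
\label{thm:transfer}
Fix $k\ge3$. From a machine $M$ one can compute a $k$-element algebra $\bA_M$ with $\delta_{\bA_M}=\Omega(\Phi_M)$. If $M$ is tame, then $\delta_{\bA_M}=\Theta(\Phi_M)$. Moreover, for every $M$, the algebra $\bA_M$ is uniform if and only if $\tau(s)=O(s)$.
\end{theorem}
\begin{proof}
The bounds are Propositions~\ref{prop:lower} and~\ref{prop:upper}. If $\bA_M$ is uniform, then $\Phi_M(n)=O(\log n)$, so $\tau(s)=O(s)$ by Lemma~\ref{lem:phi}(2). Conversely, if $\tau(s)=O(s)$, the same lemma shows that $M$ is tame and $\Phi_M(n)=O(\log n)$.
\end{proof}

\subsection{Undecidability -- Main Theorem}

We use two standard facts. Counter machines effectively simulate Turing machines~\cite{Minsky}. Also, if $W_e$ denotes the $e$-th computably enumerable set, then $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete~\cite{Soare}.

\begin{theorem}
\label{thm:main}
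For every fixed $k\ge3$, the set of uniform algebras on $\{0,\dots,k-1\}$ is $\Sigma^0_2$-complete. Moreover, no algorithm distinguishes the algebras on this set with depth function $\Theta(\log n)$ from those with depth function $\Theta(n)$.
\end{theorem}
\begin{proof}
Uniformity says that there is an integer $c$ such that $\delta_\bA(n)\le c\lceil\log n\rceil$ for all $n\ge2$. Since $\delta_\bA(n)$ is computable, this is a $\Sigma^0_2$ condition.

For hardness, given $e$, construct a machine without ticks that enumerates $W_e$ and increments an otherwise unused counter $a$ for each new element. After each of its instructions, insert a routine that moves the value of $a$ to a fresh counter, moves it back, and ticks. Call the result $M$. The time between consecutive ticks of $M$ is $\Theta(a+1)$, for the current value of $a$. If $W_e$ is finite, these times are bounded, and $\tau(s)=O(s)$. Otherwise they tend to infinity, and so does $\tau(s)/s$. By Theorem~\ref{thm:transfer}, the algebra $\bA_M$ is uniform exactly when $W_e$ is finite.

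For the second assertion, take an ordinary counter machine with a halting state $q$, and give $q$ the instruction $\mathtt{tick}(q)$. If $q$ is first reached at time $H$, then $\tau(s)=H+s$ for $s\ge1$, and the depth function is $\Theta(\log n)$. If $q$ is never reached, then $\Phi_M(n)=n$. The depth function is then $\Omega(n)$, and it is trivially at most $n$. Distinguishing these cases would solve the halting problem.
\end{proof}

In particular, quasi-uniformity, polylogarithmic depth and sublinear depth are all undecidable for three-element algebras.

\subsection{Intermediate Growth}

\begin{theorem}
\label{thm:spectrum}
Fix $k\ge3$. For every rational $\beta\ge1$ there is a $k$-element algebra with depth function $\Theta(\log^\beta n)$. For every rational $0<\alpha\le1$ there is one with depth function $\Theta(n^\alpha)$.
\end{theorem}
\begin{proof}
Fix an integer $a\ge0$. Using $a$ nested loops, a machine that holds $x\ge1$ in a counter can repeat an instruction $x^a$ times in $\Theta(x^a)$ steps. It can do so while preserving $x$ and keeping its auxiliary counters at most $x$. To \emph{idle} means to test a counter that is always zero.

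Let $\beta=a/b$ with integers $a\ge b\ge1$. In round $x=1,2,\dots$, let the machine idle $x^{a-1}$ times, tick $x^{b-1}$ times, and increment $x$. The first $x$ rounds take $\Theta(x^a)$ steps and contain $\Theta(x^b)$ ticks, so $\tau(s)=\Theta(s^\beta)$. During round $x$ the counters are at most $x+1$, and at least $x-1$ ticks have occurred. Hence the machine is tame. Taking $s=\lceil\log n\rceil$ gives $\Phi_M(n)=O(\log^\beta n)$. For the lower bound, either $s\ge\frac12\log n$ or $n2^{-s}\ge\sqrt n$.

Next, let $\alpha=a/(a+b)$ with integers $a,b\ge1$. In round $j=0,1,\dots$, the machine holds $x=2^j$. Let it idle $x^a$ times, tick $b$ times, and double $x$. Then $\tau(s)=\Theta(2^{as/b})$. During round $j$ the counters are at most $2^{j+1}$, and at least $j$ ticks have occurred. Hence the machine is tame. The two summands in $\Phi_M(n)$ balance at $2^s=\Theta(n^{b/(a+b)})$, which gives $\Phi_M(n)=\Theta(n^\alpha)$.

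For $\alpha=1$, let the machine idle forever. In each case apply Theorem~\ref{thm:transfer}.
\end{proof}

\section{Further Results and Discussion}
\label{sec:further}

\subsection{Changes of Basis}

Consider two finite sets of operations that generate the same clone, that is, have the same term functions. They are \emph{polynomially equivalent} if there is a constant $c$ such that every term of size $n\ge2$ over either set has an equivalent term of size at most $n^c$ over the other. On a two-element set this always holds~\cite{Ugo87}.

\begin{theorem}
\label{thm:bases}
For every fixed $k\ge3$, it is $\Sigma^0_2$-complete to decide whether two finite generating sets of the same clone on $\{0,\dots,k-1\}$ are polynomially equivalent.
\end{theorem}
\begin{proof}
The condition is $\Sigma^0_2$ by its form. Obtain $\bA'_M$ from $\bA_M$ by replacing $\step$ with
\[
\step'(z,z',\bar y)=\step(\eq(z,z,z'),\bar y).
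\]
Since $\step(z,\bar y)=\step'(z,z,\bar y)$, the two algebras have the same clone. Translating between them multiplies depth by at most $2$.

We claim that $\bA'_M$ is uniform for every $M$. Define plain terms with $\step'$ in place of $\step$. In a plain $X$-term, all arguments other than block arguments now come in pairs that agree on $X$. Using the smaller member of each pair gives $\rk(w)\le1+\log|w|$ by induction. The proofs of Lemmas~\ref{lem:nonplain} and~\ref{lem:reassembly} are unchanged, and the claim follows.

Over a fixed finite signature, logarithmic depth implies polynomial size. So if $\bA_M$ is uniform, balancing and then translating gives polynomial equivalence. Conversely, assume polynomial equivalence. Take a term of $\bA_M$, pass to a polynomial-size term of $\bA'_M$, balance it, and translate it back. This shows that $\bA_M$ is uniform. The reduction in Theorem~\ref{thm:main} now gives hardness.
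\end{proof}

\subsection{A Lower Bound without Near-Unanimity}

A term $f$ of arity at least $3$ is a \emph{near-unanimity term} if $f(x,\dots,x,y,x,\dots,x)=x$ for every position of $y$. Tarasov~\cite{Tar13b} proved the following. If finitely many operations on $\{0,\dots,k-1\}$ take values in $\{0,\dots,s-1\}$, where $2\le s\le k$, and their restrictions to that set generate a near-unanimity function, then the system is uniform. Taking $s=k$, every finite algebra with a near-unanimity term is uniform.

This hypothesis is preserved by taking powers and by \emph{expansion}, that is, by adding operations. We show that it is the weakest sufficient condition with these two properties.

\begin{theorem}
\label{thm:nu}
A finite algebra $\bA$ has a near-unanimity term if and only if every expansion of a finite power of $\bA$ by finitely many operations is uniform. If $\bA$ has no such term, then some finite power of $\bA$ has an expansion by one binary operation with depth function $\Theta(n)$.
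\end{theorem}

An operation is \emph{idempotent} if $f(x,\dots,x)=x$. Let $\bA^\circ$ be the algebra on $A$ whose operations are all the idempotent term functions of $\bA$. Its signature is infinite. Let $\mathcal V$ be the variety that it generates. We use the following published results; the definition of a cube term is not needed beyond them.
\begin{enumerate}
\item[(F1)] If a finite idempotent algebra has no cube term, then it has subuniverses $\emptyset\ne S\subsetneq D$ with the following property. Every term function $f$ has a coordinate $i$ such that $f(\bar x)\in S$ whenever all entries of $\bar x$ lie in $D$ and $x_i\in S$~\cite{MMM}.
\item[(F2)] A variety with a cube term is congruence modular. If it is also congruence distributive, it has a near-unanimity term~\cite{BIMMVW}.
\item[(F3)] A variety is congruence distributive if its free algebra on three generators has a distributive congruence lattice~\cite{Jonsson}.
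\item[(F4)] In a congruence modular variety, the top of a diamond sublattice $M_3$ of congruences is abelian over its bottom. Moreover, every abelian algebra in such a variety is polynomially equivalent to a module~\cite{FM,Herrmann}.
\end{enumerate}

For a binary operation $*$, put $g_n=(\cdots((z*y_1)*y_2)\cdots)*y_n$. The \emph{$*$-depth} of a term is the largest number of occurrences of $*$ on a path from the root to a leaf.

\begin{lemma}
\label{lem:obstruction}
Suppose that $\bA$ has no near-unanimity term. Then there are a finite $\bB\in\mathcal V$, an element $o\in B$ and a binary operation $*$ on $B$ with the following property. Every term over the operations of $\bB$, the operation $*$ and the constant $o$ that is equivalent to $g_n$ has $*$-depth at least $n$.
\end{lemma}
\begin{proof}
It suffices to consider terms in the variables of $g_n$. In both cases below, we evaluate them on assignments indexed by bits $b_1,\dots,b_n$.

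\emph{Case 1: $\bA^\circ$ has no cube term.} Take $S$ and $D$ from (F1), and let $\bB$ be the algebra on $D^4$, with coordinates $0,1,2,3$. For $u\in B$, put $\supp(u)=\{j:u_j\notin S\}$. By (F1), each operation $f$ of $\bB$ has a coordinate $i$ such that $\supp(f(u^1,\dots,u^\ell))\subseteq\supp(u^i)$ for all arguments.

Choose $o$ with empty support, and choose $e_j$ with support $\{j\}$ for $0\le j\le3$. We let $*$ be the transition table of an automaton, a device going back to Lyndon~\cite{Lyndon}. For bits $a,b$, put $e_a*e_{2+b}=e_{a\oplus b}$, and let all other products be $o$. Assign $z=e_0$ and $y_i=e_{2+b_i}$. We claim that every term $w$ of $*$-depth at most $d$ satisfies one of the following:
\begin{enumerate}
\item[(a)] there is an index $i$ with $\supp(w)\subseteq\{2+b_i\}$ for all $\bar b$;
\item[(b)] there is a set $I$ of at most $d$ indices with $\supp(w)\subseteq\{\bigoplus_{i\in I}b_i\}$ for all $\bar b$.
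\end{enumerate}
The variable $y_i$ satisfies (a), while $z$ and $o$ satisfy (b) with $I=\emptyset$. An operation of $\bB$ inherits the property from its distinguished argument. If $w_1$ satisfies (b) with $I$ and $w_2$ satisfies (a) with $i$, then $w_1*w_2$ satisfies (b) with the symmetric difference of $I$ and $\{i\}$. In every other case $w_1*w_2$ is constantly $o$. This proves the claim. Since $g_n$ has support $\{b_1\oplus\dots\oplus b_n\}$, an equivalent term has $d\ge n$.

\emph{Case 2: $\bA^\circ$ has a cube term.} By (F2), the variety $\mathcal V$ is congruence modular but not congruence distributive. Its free algebra on three generators is finite. By (F3), the congruence lattice of this algebra is modular and not distributive, so it contains $M_3$. By (F4), some quotient has a nonzero abelian congruence. A nontrivial class of this congruence is a subalgebra, by idempotence, and it is abelian. It is therefore polynomially equivalent to a module. Factoring by a maximal proper submodule gives a finite simple module, whose additive group is $\mathbb F_p^h$ for a prime $p$ and some $h\ge1$. Thus $\mathcal V$ contains an algebra on $\mathbb F_p^h$ all of whose operations are affine maps over $\mathbb F_p$.

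Let $\bB$ be the square of this algebra, and let $o=(0,0)$. Put $(u_1,u_2)*(v_1,v_2)=(u_1\odot v_2,\,0)$, where $\odot$ is the coordinatewise product. Assign $z=(\mathbf 1,0)$ and $y_i=(0,b_i\mathbf 1)$, where $\mathbf 1$ is the all-ones vector. Consider a term of $*$-depth at most $d$. By induction on the term, the coordinates of its second component are polynomials in $\bar b$ of degree at most $1$, and those of its first component have degree at most $d$. The first component of $g_n$ is $b_1\cdots b_n\mathbf 1$. A function $\{0,1\}^n\to\mathbb F_p$ has a unique multilinear representation, so an equivalent term has $d\ge n$.
\end{proof}

It remains to deal with the operations of $\bA$ that are not idempotent. We add coordinates that detect their use.

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
By Tarasov's theorem, only the last assertion needs proof. Take $\bB$, $o$ and $*$ from Lemma~\ref{lem:obstruction}. As $\bB$ is a finite member of $\mathcal V$, it is a homomorphic image of a subalgebra $E_0$ of some finite power $(\bA^\circ)^j$.

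Let $\mathbf P=\bA^A\times\bA^j$, let $\iota\in A^A$ be the identity map, and put $E=\{\iota\}\times E_0$. We have a surjection $\pi\colon E\to B$ that preserves the idempotent term functions of $\bA$. Choose $\kappa\colon B\to E$ with $\pi\kappa=\mathrm{id}$, and expand $\mathbf P$ by
\[
u\star v=
\begin{cases}
\kappa(\pi(u)*\pi(v))&\text{if }u,v\in E,\\
\kappa(o)&\text{otherwise.}
\end{cases}
\]

Consider only assignments into $E$. Every term $w$ of the expansion has the form $f(w_1,\dots,w_\ell)$, where $f$ is a term of $\bA$, possibly a variable, and each $w_i$ is a variable or has root $\star$. All the $w_i$ take values in $E$. If $f$ is idempotent, we call $w$ \emph{good}. Then $w$ takes values in $E$, and $\pi(w)=f(\pi(w_1),\dots,\pi(w_\ell))$. If $f$ is not idempotent, the first component of $w$ is $f(\iota,\dots,\iota)\ne\iota$, so $w$ never takes a value in $E$.

Hence $\pi(u\star v)=\pi(u)*\pi(v)$ when the terms $u$ and $v$ are both good, and $\pi(u\star v)=o$ otherwise. By induction, each good term $w$ induces on $B$ a term over the operations of $\bB$, $*$ and $o$, whose $*$-depth is at most the depth of $w$.

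The chain $(\cdots(z\star y_1)\cdots)\star y_n$ has size $2n+1$, takes values in $E$, and induces $g_n$. Any equivalent term is good and, since $\pi$ is onto, induces a term equivalent to $g_n$. By Lemma~\ref{lem:obstruction}, its depth is at least $n$.
\end{proof}

\subsection{Discussion}

The existence of a near-unanimity term in a finite algebra is decidable~\cite{Maroti}. By Theorem~\ref{thm:nu}, one can therefore decide whether all expansions of all finite powers of a given algebra are uniform. By Theorem~\ref{thm:main}, one cannot decide whether the algebra itself is uniform.

The bound $k\ge3$ is optimal, since all two-element algebras are uniform. The arities of $\bA_M$ grow with $M$. Some growth is unavoidable, because a fixed set carries only finitely many operations of bounded arity.

Several restricted problems are not settled by our construction. One is uniformity for algebras with a single binary operation on an arbitrary finite set. Another is uniformity for many-valued systems whose functions take only the values $0$ and $1$, the setting of~\cite{Tar13a,Tar14}. Finally, the proof of Theorem~\ref{thm:bases} exploits the fact that uniformity depends on the basis. It would be interesting to know whether one can decide if \emph{every} finite basis of a given finitely generated clone is uniform.

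\end{document}
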